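\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Riesz projection and its critical exponents in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest $p$ for which Riesz projection is a contraction from $L^\infty(\T^n)$ to $L^p(\T^n)$ exceeds $2$ by a quantity of exact order $n^{-1/2}$. More generally, for $p$ and $q$ on the same side of $2$, contractivity from $L^q(\T^n)$ to $L^p(\T^n)$ sets in when $1/(p-2)-1/(q-2)$ is of order $\sqrt n$, uniformly in $p$ and $q$. Brevig, Llinares, and Seip conjectured that the threshold is $n/2$. We show that their conjecture fails in every dimension $n\ge3$. Finally, we find that the dual space of $H^1(\T^\infty)$ lies in no Orlicz space of superquadratic growth.
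\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the loss of integrability that one must accept in order to make Riesz projection on the torus $\T^n$ a contraction. The basic quantity is the critical exponent $p_n$, the largest $p$ for which the projection has norm $1$ from $L^\infty(\T^n)$ to $L^p(\T^n)$.

Konyagin, Queff\'elec, Saksman, and Seip \cite{KQSS} proved that $p_n\to2$, without giving a rate. By a recent theorem of Fu and Li \cite{FL}, the sharp contractive inequalities on $\T$ are now known, and applying them in one variable at a time gives $p_n\ge2+2/n$. This bound is attained for $n=1$ and $n=2$, and Brevig, Llinares, and Seip \cite{BLS} conjectured that it is attained for all $n$.

Our main result, proved in Section~\ref{sec:main}, shows that $p_n-2$ is in fact of order $n^{-1/2}$. It also gives matching upper and lower bounds when $L^\infty$ is replaced by any $L^q$, with constants independent of $q$. For the contractive inequality, we cut the projected function at height $e^{\sqrt n}$. Orthogonality takes care of the part below this height, and analyticity in the individual variables is used only above it. The examples in the opposite direction are built from a product of cosines. Its logarithm fluctuates on the same scale $\sqrt n$, by the central limit theorem.

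The main result disproves the conjecture of \cite{BLS} for large $n$. In Section~\ref{sec:three}, we use a stable form of the inequality of Fu and Li to disprove it for every $n\ge3$. We return to the examples in Section~\ref{sec:dual}, where we sharpen the result of \cite{KQSS} that $H^1(\T^\infty)^*$ is not contained in $H^p(\T^\infty)$ for $p>2$. We do not find the exact value of $p_n$ for any $n\ge3$, and we do not know whether $\sqrt n\,(p_n-2)$ converges.

\subsection*{Notation}
For nonnegative quantities, $A\ll B$ and $B\gg A$ mean that $A\le CB$ for a constant $C$, and $A\asymp B$ means that $A\ll B\ll A$. Constants are absolute, except in Section~\ref{sec:three}. Integrals without a specified measure, norms $\|\cdot\|_p$, and the inner product $\langle\cdot,\cdot\rangle$ refer to normalized Haar measure. We set $\|f\|_0:=\exp\int\log|f|$, $x_+:=\max(x,0)$, and $p':=p/(p-1)$.

\section{Contractivity of the Riesz projection from $L^q(\T^n)$ to $L^p(\T^n)$}\label{sec:main}

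Let $R_j$ be the operator that deletes from a Fourier series $\sum_{\alpha\in\Z^n}\hat f(\alpha)z^\alpha$ the terms with $\alpha_j<0$. The Riesz projection on $\T^n$ is $P_n^+:=R_1\cdots R_n$. For $1<q\le\infty$ and $0\le p<\infty$, we write $\|P_n^+\|_{q,p}$ for the supremum of $\|P_n^+f\|_p$ over $\|f\|_q\le1$. This number is at least $1$. Following \cite{MS,BLS}, we define the critical exponents and the minimal admissible exponent by
\[
p_n(q):=\sup\{p:\ \|P_n^+\|_{q,p}=1\},\qquad p_n:=p_n(\infty),\qquad q_n:=\inf\{q:\ \|P_n^+\|_{q,0}=1\}.
\]
The projection is contractive if $p\le2\le q$, and it is not contractive if $p>q$. It therefore suffices to consider pairs with
\begin{equation}\label{eq:range}
2<p\le q\qquad\text{or}\qquad p\le q<2 .
\end{equation}
For such pairs we set
\[
\kappa(p,q):=\frac1{p-2}-\frac1{q-2}\ge0 ,
\]
where $1/\infty=0$. If $p\ge1$, then duality and a direct computation give
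\begin{equation}\label{eq:dual}
\|P_n^+\|_{q,p}=\|P_n^+\|_{p',q'}\qquad\text{and}\qquad\kappa(q',p')=\kappa(p,q).
\end{equation}

Marzo and Seip \cite{MS} found that $p_1=4$. Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite[Thm.~9]{BOSZ} showed that $\|P_1^+\|_{q,p}=1$ requires $p\le4/q'$, which is the condition $\kappa\ge1/2$, and Fu and Li \cite{FL} proved that this condition is sufficient. By iteration \cite[Lem.~10]{BLS}, the condition $\kappa\ge n/2$ is sufficient on $\T^n$. The critical exponent conjecture of \cite{BLS} asserts that it is also necessary, which is true for $n=2$ by \cite[Thm.~3]{BLS}. For $n\ge3$, these results and \cite{KQSS} give
\[
2+\frac2n\le p_n\le3\qquad\text{and}\qquad\lim_{n\to\infty}p_n=2 .
\]
Our main theorem determines the order of the threshold for all exponents at once.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every $n\ge1$ and all $0\le p<\infty$ and $1<q\le\infty$ satisfying \eqref{eq:range}.
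\begin{itemize}
\item[(i)] If $\kappa(p,q)\ge C\sqrt n$, then $\|P_n^+\|_{q,p}=1$.
\item[(ii)] If $\kappa(p,q)\le c\sqrt n$, then $\|P_n^+\|_{q,p}>1$.
\end{itemize}
\end{theorem}

For $q>2$, this says that $1/(p_n(q)-2)-1/(q-2)\asymp\sqrt n$, and so we get the rate of convergence in the theorem of \cite{KQSS}.

\begin{corollary}
We have $p_n-2\asymp n^{-1/2}$. More generally, $p_n(q)-2\asymp\min(q-2,n^{-1/2})$ uniformly for $n\ge1$ and $2<q\le\infty$.
\end{corollary}

It was also conjectured in \cite[Sect.~4]{BLS} that $q_n\to2$. The case $p=0$ of Theorem~\ref{thm:main} confirms this and gives the rate.

\begin{corollary}
We have $2-q_n\asymp n^{-1/2}$.
\end{corollary}

As in \cite{FL}, we will work with an additive form of contractivity. Set
\[
E_p(t):=\int_0^{\log t}e^{ps}\,ds ,
\]
so that $E_p(t)=(t^p-1)/p$ for $p>0$ and $E_0(t)=\log t$. Then $E_p(t)$ is nondecreasing in $p$, and $\int E_p(|f|)=E_p(\|f\|_p)$. Hence, for $p\le q<\infty$, we have $\|P_n^+\|_{q,p}=1$ if and only if
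\begin{equation}\label{eq:add}
\int E_p(|P_n^+f|)\le\int E_q(|f|)
\end{equation}
for all $f$ in $L^q(\T^n)$. When $p>0$, it is enough to check \eqref{eq:add} for trigonometric polynomials, because $P_n^+$ is bounded on $L^q(\T^n)$.

\subsection{The contractive inequality}

We begin by replacing a truncation of an analytic function by an analytic function. The device is familiar from the interpolation theory of Hardy spaces; see for instance \cite{Ki}.

\begin{lemma}\label{lem:replace}
Let $F$ be a trigonometric polynomial with $R_jF=F$, and let $\lambda>0$ and $-1\le a\le1$. Set $M:=\max(|F|,\lambda)$ and $v:=M-\lambda$, and let $\tilde v$ be the conjugate function of $v$ in the variable $z_j$. Then there is a bounded function $G$ with $R_jG=G$ such that
\[
|FM^a-G|\le|a|\,M^a|\tilde v| .
\]
If $a=-1$, then moreover $|G|\le1$.
\end{lemma}

\begin{proof}
Since $v$ is a Lipschitz function, $h:=M+i\tilde v$ is bounded. It extends analytically in $z_j$ to the unit disc, with real part at least $\lambda$. We take $G:=Fh^a$. Every point of the segment from $M$ to $h$ has modulus at least $M$, so that $|h^a-M^a|\le|a|M^{a-1}|\tilde v|$. Both assertions now follow from $|F|\le M\le|h|$.
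\end{proof}

For $\lambda=0$, the next lemma is a nonlinear commutator estimate of the kind found in \cite{IS}. For $\lambda>0$, the point is that only the large values of $F$ appear on the right-hand side.

\begin{lemma}\label{lem:comm}
Let $q=2+\eps$ with $0<\eps\le1$, and let $F$ and $g$ be trigonometric polynomials with $R_jF=F$ and $R_jg=0$. Then, for $\lambda\ge0$ and $0<\theta\le1$,
\[
\big|\big\langle g,F(|F|^\eps-\lambda^\eps)_+\big\rangle\big|\le\theta\|g\|_q^q+\frac{C_0\eps^2}{\theta}\int_{|F|>\lambda}|F|^q ,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$, since the case $\lambda=0$ follows in the limit. Let $B$ be the integral on the right-hand side, and apply Lemma~\ref{lem:replace} with $a=\eps$. We have $F(|F|^\eps-\lambda^\eps)_+=FM^\eps-\lambda^\eps F$, and $g$ is orthogonal to both $F$ and $G$. The left-hand side is therefore at most $\eps\|g\|_q\|M^\eps\tilde v\|_{q'}$.

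Now $M^\eps\le\lambda^\eps+v^\eps$ and $1/q'=(1+\eps)/q$. By H\"older's inequality and M.~Riesz's theorem for exponents in $[3/2,3]$,
\[
\|M^\eps\tilde v\|_{q'}\le\lambda^\eps\|\tilde v\|_{q'}+\|v\|_q^\eps\|\tilde v\|_q\ll\|\lambda^\eps v\|_{q'}+\|v\|_q^{q-1}\le2B^{1/q'} .
\]
We conclude by using Young's inequality $xy\le\theta x^q+\theta^{-1}y^{q'}$ and the bound $\eps^{q'}=\eps^2\eps^{-\eps/(1+\eps)}\le2\eps^2$.
\end{proof}

We will also need a standard convexity estimate. There is an absolute constant $0<\gamma\le1$ such that
\begin{equation}\label{eq:convex}
E_q(|z+w|)\ge E_q(|z|)+|z|^\eps\Real(w\bar z)+\gamma\big(|z|^\eps|w|^2+|w|^q\big)
\end{equation}
for $z,w$ in $\C$ and $q=2+\eps$, $0<\eps\le1$. Indeed, the second derivative of $t\mapsto E_q(|z+tw|)$ is at least $|z+tw|^\eps|w|^2$. By Taylor's formula and homogeneity, it suffices to bound $\int_0^1(1-t)|z+tw|^\eps dt$ from below when $\max(|z|,|w|)=1$. In that case the integral is at least $\frac12\int_0^1(1-t)|z+tw|\,dt$, and the latter expression is a norm on $\C^2$.

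For a trigonometric polynomial $g$, we set
\begin{equation}\label{eq:gj}
g_j:=R_1\cdots R_{j-1}(g-R_jg),\qquad j=1,\dots,n .
\end{equation}
Then $R_jg_j=0$ and $\sum_jg_j=g-P_n^+g$. Up to a constant, Bessel's inequality for these pieces persists as long as $q-2$ is of order $n^{-1/2}$.

\begin{lemma}\label{lem:bessel}
There is an absolute constant $0<c_1\le1$ such that $\sum_{j=1}^n\|g_j\|_q^q\ll\|g\|_q^q$ whenever $q=2+\eps$ and $0<\eps\le c_1/\sqrt n$.
\end{lemma}

\begin{proof}
Set $u_0:=g$ and $u_j:=R_ju_{j-1}$, so that $u_{j-1}=u_j+g_j$. We integrate \eqref{eq:convex} with $z=u_j$ and $w=g_j$ and use Lemma~\ref{lem:comm} with $\lambda=0$ and $\theta=\gamma/2$. This gives
\[
\|u_{j-1}\|_q^q\ge(1-A\eps^2)\|u_j\|_q^q+\gamma\|g_j\|_q^q
\]
for an absolute constant $A$. If $Ac_1^2\le1/2$, then $(1-A\eps^2)^n\ge1/2$, and iteration yields $\|g\|_q^q\ge\frac\gamma2\sum_j\|g_j\|_q^q$.
\end{proof}

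The following lemma is the main step in the proof of part (i).

\begin{lemma}\label{lem:near}
There is an absolute constant $C_1$ such that $\|P_n^+\|_{q,p}=1$ whenever
\[
q=2+\eps,\qquad0<\eps\le c_1/\sqrt n,\qquad2\le p\le q-C_1\sqrt n\,\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be a trigonometric polynomial, and set $F:=P_n^+f$ and $g:=f-F=\sum_jg_j$. We choose $\lambda:=e^{\sqrt n}$ and write
\[
t^\eps=1+\phi(t)+(t^\eps-\lambda^\eps)_+,\qquad\phi(t):=\min(t,\lambda)^\eps-1 .
\]
This splits $\langle g,F|F|^\eps\rangle$ into three terms, of which the first is $\langle g,F\rangle=0$. Set $\ell(t):=|\log\min(t,\lambda)|$. Since $\eps\sqrt n\le1$, we have $|\phi|\le2\eps\ell$, and hence
\[
|\langle g,F\phi(|F|)\rangle|\le\gamma\int|F|^\eps|g|^2+\frac{\eps^2}{\gamma}\int|F|^{2-\eps}\ell(|F|)^2 .
\]
For the third term, we apply Lemma~\ref{lem:comm} to each $g_j$, with $\theta$ a small absolute constant, and sum by means of Lemma~\ref{lem:bessel}. We obtain
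\[
\big|\big\langle g,F(|F|^\eps-\lambda^\eps)_+\big\rangle\big|\le\gamma\|g\|_q^q+O\Big(n\eps^2\int_{|F|>\lambda}|F|^q\Big).
\]
Note that $\ell(t)^2=n$ for $t>\lambda$. Integrating \eqref{eq:convex} with $z=F$ and $w=g$, we thus find that
\begin{equation}\label{eq:loss}
\int E_q(|F|)\le\int E_q(|f|)+O\Big(\eps^2\int\Theta(|F|)\Big),\qquad\Theta(t):=\max(t,t^q)\,\ell(t)^2 .
\end{equation}

Set $\delta:=q-p$, so that $\delta\sqrt n\le1$. We claim that
\begin{equation}\label{eq:gain}
E_q(t)-E_p(t)\gg\frac{\delta}{\sqrt n}\,\Theta(t),\qquad t>0 .
\end{equation}
If $t=e^x$ with $x\ge0$, then
\[
E_q(t)-E_p(t)=\int_0^xe^{qs}(1-e^{-\delta s})\,ds\ge\frac\delta2\int_0^xe^{qs}\min(s,\sqrt n)\,ds\gg\delta\,t^q\ell(t)\min(x,1),
\]
where we kept only the final interval of length $\min(x,1)/2$. Since $\min(x,1)\ge\ell(t)/\sqrt n$, this gives \eqref{eq:gain}. If $t=e^{-x}$ with $x>0$, then
\[
E_q(t)-E_p(t)=\int_0^xe^{-qs}(e^{\delta s}-1)\,ds\ge\delta\int_0^xse^{-3s}ds\gg\delta x^2e^{-x}=\delta\,\Theta(t).
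\]
Thus \eqref{eq:gain} holds. If $\delta\ge C_1\sqrt n\,\eps^2$ with $C_1$ large enough, then \eqref{eq:loss} and \eqref{eq:gain} imply \eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{thm:main}]
Set $K:=\max(2C_1,1/c_1)$. Suppose first that $p>2$ and $\kappa(p,q)\ge2K\sqrt n$, and define $\eps$ by
\[
\frac1\eps:=\frac1{p-2}-K\sqrt n\ge\frac1{q-2}+K\sqrt n .
\]
Then $2+\eps\le q$ and $K\sqrt n\,\eps\le1$. In particular, $\eps\le c_1/\sqrt n$ and
\[
2+\eps-p=\frac{K\sqrt n\,\eps^2}{1+K\sqrt n\,\eps}\ge C_1\sqrt n\,\eps^2 .
\]
Lemma~\ref{lem:near} gives $\|P_n^+f\|_p\le\|f\|_{2+\eps}\le\|f\|_q$.

By \eqref{eq:dual}, the condition $\kappa(p,q)\ge2K\sqrt n$ is also sufficient when $1\le p\le q<2$. If $0\le p<1$, then we use that $\|P_n^+\|_{q,p}\le\|P_n^+\|_{q,1}$ and $\kappa(1,q)\ge\kappa(p,q)-1/2$. Hence $C:=2K+1/2$ works in all cases.
\end{proof}

\subsection{The examples}

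Our test functions combine two earlier ideas. Products of homogeneous polynomials in disjoint pairs of variables were used by Ortega-Cerd\`a and Seip \cite{OS}; see also \cite{B} for the Riesz projection of nonlinear functions of a linear polynomial. A purely imaginary perturbation of a monomial was used on $\T^2$ in \cite{BLS}.

For $1\le k\le n/2$, we set
\[
J:=z_1\cdots z_{2k},\qquad w_j:=z_{2j-1}\overline{z_{2j}},\qquad U:=\prod_{j=1}^k\sqrt2\,\Real w_j .
\]
Then $JU$ is an analytic homogeneous polynomial, and $\|U\|_2=1$. Let $\nu$ be the probability measure with density $U^2$, and let $\Ex$ denote expectation with respect to $\nu$.

\begin{lemma}\label{lem:rank}
If $\omega$ is a bounded Borel function of $|U|$, then $P_n^+(JU\omega)=(\Ex\,\omega)\,JU$.
\end{lemma}

\begin{proof}
We expand $U\omega$ in a Fourier series in $w=(w_1,\dots,w_k)$. The monomial $Jw^\beta$ is analytic if and only if $|\beta_j|\le1$ for all $j$. Since $U\omega$ changes sign under $w_j\mapsto-w_j$, only the terms with $\beta$ in $\{-1,1\}^k$ contribute to the projection. They all have the same coefficient, because $U\omega$ is invariant under $w_j\mapsto\overline{w_j}$. The projection is therefore a multiple of $JU$, and the factor is $\langle JU\omega,JU\rangle=\Ex\,\omega$.
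\end{proof}

With respect to $\nu$, the function $\log|U|$ is a sum of $k$ independent and identically distributed random variables. Their mean $\mu$ and their variance $\sigma^2>0$ are finite absolute constants, and $\mu\ge0$ by Jensen's inequality. By the central limit theorem,
\begin{equation}\label{eq:clt}
\frac{\log|U|-k\mu}{\sigma\sqrt k}\quad\text{is asymptotically standard normal with respect to }\nu .
\end{equation}

\begin{proof}[Proof of part (ii) of Theorem~\ref{thm:main}]
We assume that $\|P_n^+\|_{q,p}=1$ and show that $\kappa(p,q)\gg\sqrt n$. By \eqref{eq:dual}, we may suppose that $0\le p\le q<2$. Since $\kappa(p,q)\ge1/2$ by the one-dimensional result \cite[Thm.~9]{BOSZ}, we may also suppose that $k:=\lfloor n/2\rfloor$ exceeds a large absolute constant. Set
\[
V:=e^{-k\mu}U,\qquad Y:=\tfrac12\log(1+V^2).
\]
Then $0\le Y-(\log|V|)_+\le1$, so that $\Ex Y\le\sigma\sqrt k+1$. By \eqref{eq:clt}, we may assume that
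\begin{equation}\label{eq:spread}
\nu(|V|\le1)\ge\tfrac13,\qquad\nu\big(Y\ge\sigma\sqrt k+1\big)\ge\tfrac17,\qquad\sigma\sqrt k\ge50 .
\end{equation}

We now set $\eps:=2-q$, $A:=\Ex e^{\eps Y}$, and $\omega:=e^{\eps Y}/A$, and we test \eqref{eq:add} on
\[
f:=J(1+iV\omega).
\]
By Lemma~\ref{lem:rank}, we have $P_n^+f=J(1+iV)$. Let $W_r$ be the mean value of $(1+s)^{r/2-1}$ over $0\le s\le V^2$. The function
\[
y\mapsto2E_r\big(\sqrt{1+y}\big)=\int_0^y(1+s)^{r/2-1}ds
\]
is concave for $0\le r\le2$, and therefore
\[
2E_p(|P_n^+f|)=V^2W_p,\qquad2E_q(|f|)\le V^2W_q+V^2(\omega^2-1)e^{-\eps Y}.
\]
Inserting this in \eqref{eq:add} and using that $\Ex(\omega^2e^{-\eps Y})=1/A$, we get
\begin{equation}\label{eq:test}
\Ex W_p\le\Ex W_q-\Ex e^{-\eps Y}+\frac1A .
\end{equation}

We first use \eqref{eq:test} to show that
\begin{equation}\label{eq:small}
A\le9\qquad\text{and}\qquad\eps\sigma\sqrt k<5 .
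\end{equation}
Suppose that $\eps\le1/10$. We have $W_p\ge1/2$ when $|V|\le1$, so that $\Ex W_p\ge1/6$. Moreover,
\[
W_q=\frac2q\cdot\frac{(1+V^2)^{q/2}-1}{V^2}\le\frac2q\,e^{-\eps Y}\le e^{-\eps Y}+\frac1{19}.
\]
Hence $1/A\ge1/6-1/19>1/9$. Since $A\ge e^{\eps\sigma\sqrt k}/7$ by \eqref{eq:spread}, we obtain \eqref{eq:small}. In particular, $\eps=1/10$ is impossible, because $\sigma\sqrt k\ge50$. Contractivity is preserved when $q$ increases, so $\eps>1/10$ is impossible as well. This proves \eqref{eq:small}.

Next, for $0\le s\le V^2$ we have
\[
(1+s)^{q/2-1}-(1+s)^{p/2-1}\le1-(1+s)^{-(q-p)/2}\le(q-p)Y .
\]
Thus $W_q-W_p\le(q-p)Y$, and \eqref{eq:test} and \eqref{eq:small} yield
\[
\Ex e^{\eps Y}\,\Ex e^{-\eps Y}-1\le9(q-p)\,\Ex Y\ll(q-p)\sqrt k .
\]
If $Y'$ is an independent copy of $Y$, then the left-hand side equals
\[
\Ex\cosh\big(\eps(Y-Y')\big)-1\ge\frac{\eps^2}2\,\Ex(Y-Y')^2\ge\frac{\eps^2\sigma^2k}{21},
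\]
again by \eqref{eq:spread}. It follows that $q-p\ge b\eps^2\sqrt k$ for an absolute constant $b>0$. In view of \eqref{eq:small}, we conclude that
\[
\kappa(p,q)=\frac1\eps-\frac1{\eps+q-p}\ge\frac{b\sqrt k}{1+b\eps\sqrt k}\gg\sqrt n .\qedhere
\]
\end{proof}

\section{The critical exponent conjecture in dimensions $n\ge3$}\label{sec:three}

For $2n/(n+1)\le q\le\infty$ and $q\ne2$, we define $a_n(q)$ by $\kappa(a_n(q),q)=n/2$. Thus $a_1(q)=4/q'$ and $a_n=a_1\circ a_{n-1}$. The conjecture of \cite{BLS} states that $p_n(q)=a_n(q)$ in this range. Theorem~\ref{thm:main} does not decide this for small $n$, but a separate argument shows that dimensions one and two are the only ones in which it holds.

\begin{theorem}\label{thm:three}
If $n\ge3$, $2n/(n+1)\le q\le\infty$, and $q\ne2$, then $p_n(q)>a_n(q)$. In particular, $p_n>2+2/n$ for every $n\ge3$.
\end{theorem}

By \eqref{eq:add} and Fubini's theorem, the inequality of Fu and Li \cite[Thm.~1.1]{FL} can be written as
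\begin{equation}\label{eq:FL}
\int E_{a_1(s)}(|R_jf|)\le\int E_s(|f|),\qquad1<s<\infty .
\end{equation}
We also need the subharmonic minorant from which it is derived. The following statement is \cite[Lem.~3.1]{FL} together with the formulas in the proof of \cite[Lem.~2.1]{FL}. Our function $u$ is their $G$ divided by $r$.

\begin{theorem}[Fu and Li]\label{thm:FL}
Let $1<q<2$ and $r=a_1(q)$. For $\zeta$ in $\C$, set
\[
\Psi(x,\zeta):=E_q\big(|x+\zeta|/\sqrt x\big)-E_r(\sqrt x),\qquad u(\zeta):=\inf_{x>0}\Psi(x,\zeta).
\]
The infimum is attained at a single point $x=x(\zeta)$, which is the unique solution $x>|\zeta|$ of
\begin{equation}\label{eq:crit}
|x+\zeta|^{q-2}(x^2-|\zeta|^2)=x^{(q+r)/2}.
\end{equation}
The function $u$ is smooth, $u(0)=0$, and at $x=x(\zeta)$ we have
\[
\partial_x^2\Psi=\tfrac12x^{r/2-1}T,\qquad\Delta u(\zeta)=\frac{2(q-1)x^{r/2-1}|\zeta|^2}{(x^2-|\zeta|^2)^2\,T},
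\]
where
\[
T:=\frac{2x}{x^2-|\zeta|^2}+\Real\frac{q-2}{x+\zeta}-\frac{q+r}{2x}>0 .
\]
\end{theorem}

Casta\~no Mar\'in \cite{CM} used the strict positivity of $\Delta u$ away from the origin, in each variable in turn, to show that only multiples of inner functions give equality in the iterated inequality. We start from a quantitative version of that argument. It confines any near-extremal function to a regime in which a second order expansion applies, and there the condition $\kappa>1$ turns out to be sufficient.

In the next three lemmas, we fix $q_0$ with $3/2<q_0<2$ and assume that $3/2\le q\le q_0$. All constants may depend on $q_0$, but not on $q$. We set $r:=a_1(q)$, so that $4/3\le r<q$ and $q-r\gg1$, and we write
\[
\Lambda_s(t):=\min(t^s,t^r)\quad(s=2,4),\qquad d(z,w):=\big||z|-1\big|+|w| .
\]
Plainly, $\Lambda_s(t_1+t_2)\ll\Lambda_s(t_1)+\Lambda_s(t_2)$. Splitting a function $h$ at height $1$ and using that $R_j$ is bounded on $L^s$ and on $L^r$, we also see that
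\begin{equation}\label{eq:modular}
\int\Lambda_s(|R_jh|)\ll\int\Lambda_s(|h|).
\end{equation}
Throughout, $f$ is a trigonometric polynomial on $\T^3$, and
\[
D_j:=\int E_q(|f|)-\int E_r(|R_jf|),\qquad D:=\max(D_1,D_2,D_3).
\]

\begin{lemma}\label{lem:stable}
We have $\int\Lambda_4\big(d(R_jf,f-R_jf)\big)\ll D_j$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $x(\zeta)$ and $u(\zeta)$ are jointly smooth in $q$ and $\zeta$. If $x=x(\zeta)\ge2|\zeta|$, then \eqref{eq:crit} gives $x^{(q-r)/2}\le2$. Hence $x(\zeta)\ll1+|\zeta|$ for all $\zeta$. Since $T\le2x/(x^2-|\zeta|^2)$, it follows that
\[
\Delta u(\zeta)\ge(q-1)x^{r/2-4}|\zeta|^2\gg|\zeta|^2(1+|\zeta|)^{r/2-4}.
\]
Up to a constant, the right-hand side dominates $|\Delta N|$, where $N(\zeta):=|\zeta|^4(1+|\zeta|^2)^{r/4-2}$. Thus $u-bN$ is subharmonic for some constant $b>0$. Set
\[
\Gamma(z,w):=E_q(|z+w|)-E_r(|z|)-u(z\bar w)+bN(z\bar w).
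\]
As a function of $z_j$, the product $R_jf\cdot\overline{(f-R_jf)}$ is an analytic polynomial vanishing at the origin. The sub-mean value property therefore gives $\int\Gamma(R_jf,f-R_jf)\le D_j$. It remains to show that $\Gamma\gg\Lambda_4(d)$ on $\C^2$.

Write $\zeta:=z\bar w$. For $z\ne0$, we have
\[
\Gamma(z,w)=\big(\Psi(|z|^2,\zeta)-u(\zeta)\big)+bN(\zeta),
\]
which is a sum of two nonnegative terms, while $\Gamma(0,w)\ge1/r-1/q$. Hence $\Gamma>0$ unless $d=0$. By compactness, we need only consider small and large values of $d$.

For small $d$, we use that $x(\zeta)=1+O(|w|)$ and that $\partial_x^2\Psi\gg1$ near the point $(1,0)$. This yields
\[
\Gamma\gg\big(|z|^2-x(\zeta)\big)^2+|w|^4\gg d^4 .
\]
For large $d$, set $\rho:=|z|+|w|\asymp d$. If $|\zeta|\ge\rho^2/400$, then $\Gamma\ge bN(\zeta)\gg\rho^r$. Otherwise $|z+w|^2\ge\rho^2/2$, and the choice $x=|\zeta|$ (when $\zeta\neq 0$) shows that $u(\zeta)\le(4|\zeta|)^{q/2}+1\le\rho^q/8+1$. Then $\Gamma\ge\rho^q/8-\rho^r-1\gg\rho^r$.
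\end{proof}

We now set $F:=P_3^+f$, $g:=f-F$, and
\[
S:=\int\Lambda_2\big(d(F,g)\big).
\]
Let $p_*$ be defined by $\kappa(p_*,q)=5/4$. Then $2/3\le p_*<r$ and $p_*-a_3(q)\gg1$.

\begin{lemma}\label{lem:second}
There are constants $c_2,C_2>0$ such that
\[
\int E_q(|f|)-\int E_{p_*}(|F|)\ge c_2S-C_2D .
\]
\end{lemma}

\begin{proof}
We have $g-R_jg=f-R_jf$ and $g=g_1+g_2+g_3$, with $g_j$ as in \eqref{eq:gj}. Moreover, $\big||F|-1\big|\le d(R_1f,f-R_1f)+|g|$. Hence Lemma~\ref{lem:stable} and \eqref{eq:modular} give
\begin{equation}\label{eq:quartic}
\int\Lambda_4\big(d(F,g)\big)\ll D .
\end{equation}

Set $\chi(z):=2z/\max(|z|,2)$. We claim that there are constants $c_2,B>0$ such that
\begin{equation}\label{eq:point}
E_q(|z+w|)-E_{p_*}(|z|)-\Real\big(w\overline{\chi(z)}\big)\ge2c_2\Lambda_2(d)-B\Lambda_4(d)
\end{equation}
on $\C^2$, where $d=d(z,w)$. Write $\eps:=2-q$, $\eps_*:=2-p_*$, $\alpha:=|z+w|-1$, and $\beta:=|z|-1$. For small $d$, the expansion
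\[
E_s(t)=\frac{t^2-1}2+\frac{s-2}2(t-1)^2+O(|t-1|^3)
\]
shows that the left-hand side of \eqref{eq:point} is $\frac12(|w|^2+\eps_*\beta^2-\eps\alpha^2)+O(d^3)$. By the Cauchy--Schwarz inequality and the choice of $p_*$,
\[
\eps\alpha^2\le\eps(|w|+|\beta|)^2\le\eps\Big(1+\frac1{\eps_*}\Big)(|w|^2+\eps_*\beta^2)=\Big(1-\frac\eps4\Big)(|w|^2+\eps_*\beta^2).
\]
This proves \eqref{eq:point} when $d$ is below a small constant. For all other $d$, the left-hand side is at least $-4(1+d)^r$, and $\Lambda_2(d)\le(1+d)^r\ll\Lambda_4(d)$. Hence \eqref{eq:point} holds if $B$ is large enough.

In view of \eqref{eq:quartic} and \eqref{eq:point}, it now suffices to show that
\begin{equation}\label{eq:orth}
|\langle g,\chi(F)\rangle|\le c_2S+O(D).
\end{equation}
We apply Lemma~\ref{lem:replace} in the variable $z_j$ with $a=-1$ and $\lambda=2$. It gives $\langle g_j,\chi(F)\rangle=\langle g_j,e_j\rangle$, where $e_j:=\chi(F)-2G$ satisfies $|e_j|\le\min(4,|\tilde v|)$ and $v=(|F|-2)_+$. By M.~Riesz's theorem and \eqref{eq:quartic},
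\[
\int|e_j|^2\ll\int|\tilde v|^r\ll\int v^r\ll D .
\]
For every $\theta>0$, there is a constant $B_\theta$ such that $ty\le\theta\Lambda_2(t)+B_\theta y^2$ for $t\ge0$ and $0\le y\le4$. Indeed, $4t\le\theta t^r$ for large $t$, and $\Lambda_2(t)\asymp t^2$ on bounded intervals. Since $\int\Lambda_2(|g_j|)\ll S$ by \eqref{eq:modular}, we get \eqref{eq:orth} by choosing $\theta$ small.
\end{proof}

\begin{lemma}\label{lem:three}
There is a $\delta>0$, depending only on $q_0$, such that $\|P_3^+\|_{q,\,a_3(q)+\delta}=1$ for $3/2\le q\le q_0$.
\end{lemma}

\begin{proof}
Set $r_2:=a_2(q)\ge1$, $s:=r_2+\delta$, and $p:=a_1(s)$. We take $\delta$ so small that $s\le(r_2+r)/2$ and $p\le p_*$. Note that $p-a_3(q)=4\delta/(sr_2)\ge\delta$. It is therefore enough to show that
\[
X:=\int E_q(|f|)-\int E_p(|F|)\ge0 .
\]
After permuting the variables, we may assume that $D=D_1$. Set $h:=R_2R_1f=F+R_2R_1g$. Two applications of \eqref{eq:FL} give
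\[
\int E_p(|F|)\le\int E_s(|h|)\qquad\text{and}\qquad\int E_{r_2}(|h|)\le\int E_r(|R_1f|)=\int E_q(|f|)-D .
\]
Since $r_2\ge1$ and $r-s\gg1$, we have
\[
E_s(t)-E_{r_2}(t)=\int_1^ty^{r_2-1}(y^\delta-1)\,dy\ll\delta\,\Lambda_2(|t-1|),\qquad t\ge0 .
\]
By \eqref{eq:modular}, $\int\Lambda_2\big(\big||h|-1\big|\big)\ll S$. Altogether, we obtain $X\ge D-C_3\delta S$ with $C_3$ independent of $\delta$. On the other hand, $X\ge c_2S-C_2D$ by Lemma~\ref{lem:second}, because $p\le p_*$. Hence
\[
(1+C_2)X\ge(c_2-C_2C_3\delta)S ,
\]
which is nonnegative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemma~\ref{lem:three} covers the case $n=3$ and $q<2$. Let $n=3$ and $2<q\le\infty$. Then $s_0:=a_3(q)'$ lies in $[8/5,2)$, and $a_3(s_0)=q'$ by \eqref{eq:dual}. The gain $\delta$ in Lemma~\ref{lem:three} is uniform on $[3/2,s_0]$, so there is an $s<s_0$ with $\|P_3^+\|_{s,q'}=1$. By duality, $p_3(q)\ge s'>a_3(q)$.

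For $n\ge4$, we argue by induction. There is an $s>a_{n-1}(q)\ge1$ such that $\|P_{n-1}^+\|_{q,s}=1$. By Fubini's theorem and H\"older's inequality, $R_1\cdots R_{n-1}$ is then a contraction from $L^q(\T^n)$ to $L^s(\T^n)$. Now \eqref{eq:FL} with $j=n$ gives $p_n(q)\ge a_1(s)>a_n(q)$.
\end{proof}

\section{The dual space of $H^1(\T^\infty)$ and Orlicz spaces}\label{sec:dual}

Let $P_\infty^+$ be the orthogonal projection from $L^2(\T^\infty)$ onto $H^2(\T^\infty)$. The dual space $H^1(\T^\infty)^*$ may be identified with $P_\infty^+(L^\infty(\T^\infty))$, which is a subspace of $H^2(\T^\infty)$. It was shown in \cite{KQSS} that the exponent $2$ cannot be increased here. The examples of Section~\ref{sec:main} rule out any gain of integrability, however slight.

\begin{theorem}\label{thm:orlicz}
Let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(t)/t^2\to\infty$ as $t\to\infty$. Then there is an $f$ in $L^\infty(\T^\infty)$ such that $\int\Phi(\delta|P_\infty^+f|)=\infty$ for every $\delta>0$.
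\end{theorem}

The theorem rests on the following failure of uniform integrability.

\begin{lemma}\label{lem:tail}
For every $T\ge1$, there are an integer $n$ and a function $f$ on $\T^n$ such that $\|f\|_\infty\le1$ and
\[
\int_{|P_n^+f|>T}|P_n^+f|^2\ge54^{-2}.
\]
\end{lemma}

\begin{proof}
Set $L:=54T$ and $K:=\lceil e^{2k\mu}\rceil$. By \eqref{eq:clt}, we may choose $k$ so large that
\[
\nu\big(|U|\le\sqrt K\big)\ge\tfrac13\qquad\text{and}\qquad a:=\nu\big(|U|>L\sqrt K\big)\ge\tfrac13 .
\]
Let $n:=2kK$, and let $X_1,\dots,X_K$ be copies of $JU/\sqrt K$ in disjoint sets of variables. With respect to Haar measure, they are independent and have rotation invariant distributions, and $\sum_l\|X_l\|_2^2=1$. Set
\[
Z:=\sum_lX_l,\qquad Z_0:=\sum_lX_l\mathbf 1_{\{|X_l|\le1\}},\qquad h:=\sum_lX_l\mathbf 1_{\{|X_l|>L\}} .
\]
Then $\|h\|_2\le1$ and $\|h\|_1\le1/L$, and $P_n^+h=aZ$ by Lemma~\ref{lem:rank}. By symmetry, $Z$ and $2Z_0-Z$ have the same distribution, so that $\|Z\|_1\ge\|Z_0\|_1$. We have $\|Z_0\|_2^2\ge1/3$, and expanding the fourth power gives $\|Z_0\|_4^4\le3$. H\"older's inequality now yields
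\[
\|Z\|_1\ge\|Z_0\|_2^3/\|Z_0\|_4^2\ge1/9 .
\]
Taking $f:=Z/|Z|$, we find that
\[
\frac1{27}\le\langle P_n^+h,f\rangle=\langle h,P_n^+f\rangle\le\frac TL+\Big(\int_{|P_n^+f|>T}|P_n^+f|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
For $l\ge1$, choose $T_l\ge1$ such that $\Phi(4^{-l}t)\ge lt^2$ for $t\ge T_l$, and let $f_l$ be the corresponding function from Lemma~\ref{lem:tail}. We place the functions $f_l$ in disjoint sets of variables, reserve one further variable $\zeta_l$ for each $l$, and set $f:=\sum_l2^{-l}\zeta_lf_l$. Then $\|f\|_\infty\le1$ and $P_\infty^+f=\sum_l2^{-l}\zeta_lP_\infty^+f_l$. We use the symmetry $\zeta_l\mapsto-\zeta_l$ and the inequality $\max(|x+y|,|x-y|)\ge|y|$. For every $l$ with $2^{-l}\le\delta$, this gives
\[
\int\Phi(\delta|P_\infty^+f|)\ge\frac12\int\Phi\big(4^{-l}|P_\infty^+f_l|\big)\ge\frac l{2\cdot54^2}.
\]
Letting $l\to\infty$, we obtain the theorem.
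\end{proof}

\end{document}
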